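# Asymptotic Independence of the Extremes of Gaussian Matrices and Gaussian Fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider a centered Gaussian field with nonnegative covariances, such as the quadratic form of a GUE matrix on the unit sphere. We prove that its maximum and minimum are asymptotically independent if and only if the maximum is asymptotically independent of every linear statistic, and if and only if it is noise sensitive. The proof rests on a dimension-free, two-sided bound for the covariance of two convex events, and uses no limit law.

As a consequence, the extreme eigenvalues of a one-dimensional Gaussian band matrix with positive semidefinite variance profile are asymptotically independent for every bandwidth. For the GOE or GUE plus an arbitrary deterministic matrix, we prove independence at the optimal rate $n^{-2/3}$. We finally give applications to condition numbers and to spin glasses.

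## I. Introduction and main results

Denote by $H$ an $n\times n$ random matrix with density proportional to
$$\exp\Big\{-\frac{\beta n}{4}\operatorname{Tr}H^2\Big\}$$
on real symmetric matrices ($\beta=1$, GOE) or Hermitian matrices ($\beta=2$, GUE). Eigenvalues are ordered as $\lambda_1\ge\dots\ge\lambda_n$. We measure the dependence between two real random variables by
$$\Delta(U,V):=\sup_{x,y}\big|\mathbb P(U\le x,\,V\ge y)-\mathbb P(U\le x)\,\mathbb P(V\ge y)\big| .$$
This quantity requires no centering or scaling, and $\Delta(U,-V)=\Delta(U,V)$. The following is known.

- [BDN] For the GUE, $\Delta(\lambda_1,\lambda_n)\to0$. The proof analyzes Fredholm determinants and also covers windows in the bulk.
- [Bor] For the GUE, the first correction to independence has exact order $n^{-2/3}$.
- [HHN] Independence holds at regular edges of complex correlated Wishart matrices.
- [Dav], [MQ] For stationary sequences, mixing or decay conditions give the independence of the maximum from the minimum, or from the sum.

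These are sufficient conditions, obtained where the limit laws can be computed. We ask instead what causes the independence, and exactly when it holds.

Let $Z$ be a standard Gaussian vector in $\mathbb R^N$, with law $\gamma$. A centered Gaussian field is a family $X_s=\langle u_s,Z\rangle$, $s\in I$, with bounded $u_s$. Set
$$M:=\sup_sX_s,\qquad m:=\inf_sX_s .$$
For $X_\varphi=\langle\varphi,H\varphi\rangle$ on the unit sphere, the covariances are nonnegative and $(M,m)=(\lambda_1,\lambda_n)$. Let $Z^\rho=\rho Z+\sqrt{1-\rho^2}\,Z'$, where $Z'$ is an independent copy of $Z$. Let $M^\rho$ be the maximum computed from $Z^\rho$.

**Theorem 1.** *For any sequence of centered Gaussian fields with nonnegative covariances, the following are equivalent:*

1. *$\Delta(M,m)\to0$;*
2. *$\sup_{|e|=1}\Delta(M,\langle e,Z\rangle)\to0$;*
3. *$\Delta(M,M^\rho)\to0$ for every $\rho\in[-1,1)$.*

Some sign condition is necessary: if the family $(u_s)$ is symmetric, then $m=-M$.

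Theorem 1 comes from an inequality for convex sets. Call two sets
$$A=\{w:\langle u_s,w\rangle\le a_s\ \forall s\},\qquad B=\{w:\langle v_t,w\rangle\ge b_t\ \forall t\}$$
*opposed* if $\langle u_s,v_t\rangle\ge0$ for all $s,t$. Define
$$\delta(A,B):=\gamma(A)\gamma(B)-\gamma(A\cap B),\qquad \theta(A,B):=-\Big\langle\int_Aw\,d\gamma,\int_Bw\,d\gamma\Big\rangle,$$
and $h(\theta):=\theta/\log^2(e/\theta)$, with $h(0)=0$. Throughout, $c$ and $C$ are positive constants, absolute unless stated otherwise.

**Theorem 2.** *Let $A,B\subset\mathbb R^N$ be opposed.*

*a) One has $0\le\theta(A,B)\le 1/(2\pi)$ and*
$$c\,h(\theta(A,B))\le\delta(A,B)\le4\,\theta(A,B)^{1/5}.$$

*b) If $A$ and $B$ are invariant under a group of orthogonal maps whose fixed vectors form the subspace $E$, then*
$$\delta(A,B)\le4\sup_{y,z\in E}\theta(A-y,B-z).$$

We now turn to random matrices. Let $d(i,j)\in(-n/2,n/2]$ represent $i-j$ modulo $n$, and fix $c_0\in(0,1)$. A *profile of bandwidth* $W\in[1,n/2]$ is a real symmetric, circulant, positive semidefinite matrix $S=(s_{ij})$ whose rows sum to one and which satisfies
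$$\frac{c_0}{W}\mathbf 1_{|d(i,j)|\le c_0W}\le s_{ij}\le\frac1{c_0W}\mathbf 1_{|d(i,j)|<W}.$$
An example is $s_{ij}=W^{-1}(1-|d(i,j)|/W)_+$ with $W$ an integer. The associated band matrix is $H_S:=(\sqrt{ns_{ij}}\,H_{ij})$. The edge statistics of band matrices change nature at $W\approx n^{5/6}$ [Sod], but the next result holds in every regime.

**Theorem 3.** *As $n\to\infty$, $\Delta(\lambda_1(H_S),\lambda_n(H_S))\to0$, uniformly over all bandwidths and profiles.*

In the last statement, $D$ is real symmetric or Hermitian according to $\beta$. It may have outliers, gaps or singular edges.

**Theorem 4.** *For every $n$ and every deterministic $D$, the eigenvalues of $D+H$ satisfy:*

*a) $\Delta(\lambda_1,\lambda_n)\le Cn^{-2/3}$.*

*b) If $f$ and $g$ are $1$-Lipschitz for the $\ell^1$ norm, then*
$$\big|\operatorname{Cov}\big(f(\lambda_1,\dots,\lambda_k),\,g(\lambda_{n-l+1},\dots,\lambda_n)\big)\big|\le\frac{2kl}{\beta n^2}.$$

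The rate in a) is attained by the GUE with $D=0$ [Bor]. The bound in b) is attained by $f=g=\operatorname{Tr}$. These theorems concern Gaussian models, and we do not extend the bulk statement of [BDN].

Several ingredients are borrowed. The sign of $\delta$ is Pitt's theorem [Pit]. The lower bound in Theorem 2 is of the type found by Talagrand [Tal] (see also [KMS]), and we obtain it by the power series method of [DNS]. The new part is the upper bound. It relies on Royen's inequality [Roy], in the centered form due to Nakamura and Tsuji [NT]; exponential tilts of that inequality also appear in [Mul] and [Cou]. The implication 2 ⇒ 3 is an analogue of the Benjamini–Kalai–Schramm theorem [BKS], [KMS], without coordinates in which the events are monotone. It complements Chatterjee's equivalence between superconcentration and chaos [Cha].

Section II proves Theorems 3 and 4 and gives the applications. Section III proves Theorems 1 and 2. Three propositions are proved in the Appendix.

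## II. Asymptotic independence of extreme values

### A. Fields with symmetries

**Corollary 1.** *Let $M=\sup_s(a_s+\langle u_s,Z\rangle)$ and $m=\inf_s(b_s+\langle u_s,Z\rangle)$, with bounded coefficients and $\langle u_s,u_t\rangle\ge0$. Assume that $M$ and $m$ are invariant under a group of orthogonal maps whose fixed vectors form a line $\mathbb Re$, $|e|=1$. Assume also that $\langle u_s,e\rangle=\sqrt v>0$ for all $s$. Then $M$ and $m$ have densities $p_M$ and $p_m$, and*
$$c\,h(\kappa)\le\Delta(M,m)\le4\kappa,\qquad \kappa:=v\|p_M\|_\infty\|p_m\|_\infty .$$
*Moreover,*
$$\sqrt v\,p_M(x)\le\mathbb P(|M-x|\le\sqrt v).\tag{1}$$

*Proof.* The variables $M_0:=M-\sqrt v\langle e,Z\rangle$ and $\langle e,Z\rangle$ are independent. Hence $\sqrt v\,p_M(x)=\mathbb E\,\phi((x-M_0)/\sqrt v)$, where $\phi$ is the standard normal density. Inequality (1) follows from $\int_{-1}^1\phi(a+t)\,dt\ge2e^{-1/2}\phi(a)\ge\phi(a)$.

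The sets $A=\{M\le x\}$ and $B=\{m\ge y\}$ are opposed. The vector $\int_{A-te}w\,d\gamma$ is the gradient at $te$ of the invariant function $z\mapsto\gamma(A-z)$. It therefore equals $-\sqrt v\,p_M(x-t\sqrt v)\,e$. Arguing in the same way for $B$ gives
$$\theta(A-te,B-t'e)=v\,p_M(x-t\sqrt v)\,p_m(y-t'\sqrt v).$$
It remains to apply Theorem 2. ∎

We shall use two classical facts.

- Every density satisfies $\|p\|_\infty^2\operatorname{Var}\ge1/12$, and log-concave densities satisfy $\|p\|_\infty^2\operatorname{Var}\le1$ [BC].
- (Nazarov's inequality [CCK].) The maximum of $k$ jointly Gaussian variables, with arbitrary means and variances at least $\sigma^2$, has density at most $(2+\sqrt{2\log k})/\sigma$.

**Corollary 2.** *Let $(X_s)_{s\in I}$ be a finite centered Gaussian field with variance $\sigma^2>0$ and nonnegative covariances. Assume that its law is invariant under a transitive group of permutations, and let $v$ be the variance of $|I|^{-1}\sum_sX_s$. Then*
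$$c\,h\Big(\frac v{\operatorname{Var}M}\Big)\le\Delta(M,m)\le\frac{4v}{\operatorname{Var}M},\qquad\Delta(M,m)\le\frac{4v}{\sigma^2}\big(2+\sqrt{2\log|I|}\big)^2 .$$

*Proof.* We may assume that the $u_s$ span $\mathbb R^N$, so that the group acts by orthogonal maps. Averaging over the group is the projection onto the fixed vectors, and it sends every $u_s$ to $|I|^{-1}\sum_tu_t$. Thus Corollary 1 applies, with $\|p_m\|_\infty=\|p_M\|_\infty$.

After equal vectors $u_s$ are identified, the maximizer is almost surely unique. By transitivity, $M$ has the law of $X_{s_0}$ conditioned on the convex event $\{X_{s_0}\ge X_s\ \forall s\}$. By Prékopa's theorem, $p_M$ is log-concave. The two facts above conclude the proof. ∎

### B. Band matrices

Let $\circ$ denote the entrywise product. For self-adjoint $P,Q$ (real if $\beta=1$),
$$\operatorname{Cov}(\operatorname{Tr}PH_S,\operatorname{Tr}QH_S)=\frac2\beta\operatorname{Tr}\big(P(S\circ Q)\big).\tag{2}$$
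By the Schur product theorem, the field $\langle\varphi,H_S\varphi\rangle$ has nonnegative covariances. The spectrum is invariant under cyclic shifts and under conjugation by diagonal sign matrices. Only scalar matrices are fixed by all these maps. Corollary 1 therefore applies with
$$v=\operatorname{Var}(n^{-1}\operatorname{Tr}H_S)=\frac{2s_{11}}{\beta n}\asymp\frac1{nW}.$$
Since $\lambda_n$ has the law of $-\lambda_1$, Theorem 3 follows from (1) and the next estimate.

**Proposition 1.** *Uniformly over bandwidths and profiles, $\sup_x\mathbb P(|\lambda_1(H_S)-x|\le\sqrt v)\to0$.*

Proposition 1 is proved in Appendix A.

### C. Arbitrary deformations

The mean density of eigenvalues of $D+H$ is at most $Cn$ [APSSS]. We need the sharp counterpart of this estimate at the edge.

**Proposition 2.** *For every $n$ and $D$, the density of $\lambda_1(D+H)$ is at most $Cn^{2/3}$.*

Proposition 2 is proved in Appendix B.

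*Proof of Theorem 4.* For a function $f$ of a matrix, set $f_t(X):=\mathbb Ef(X+\sqrt{1-t}\,H)$. The covariance identity (4) below reads
$$\operatorname{Cov}(f(D+H),g(D+H))=\frac2{\beta n}\int_0^1\mathbb E\operatorname{Tr}(\nabla f_t\nabla g_t)(D+\sqrt tH)\,dt.\tag{3}$$
If $f$ is invariant under conjugation, then $\nabla f_t(X)$ is diagonal in an eigenbasis of $X$. Its entries are ordered like the eigenvalues of $X$ when $f_t$ is convex. They are in the opposite order when $f_t$ is concave or log-concave.

a) Take $f=\mathbf 1_{\lambda_1\le x}$ and $g=\mathbf 1_{\lambda_n\ge y}$. Both $f_t$ and $g_t$ are log-concave, and $\nabla f_t\preceq0\preceq\nabla g_t$. Chebyshev's sum inequality gives
$$0\ge\operatorname{Tr}(\nabla f_t\nabla g_t)\ge\frac1n\operatorname{Tr}\nabla f_t\operatorname{Tr}\nabla g_t=-\frac1n\,p_t^+p_t^- .$$
Here $p_t^+(X)$ is the density at $x$ of $\lambda_1(X+\sqrt{1-t}H)$, and $p_t^-(X)$ is the density at $y$ of $\lambda_n(X+\sqrt{1-t}H)$.

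By Proposition 2 and scaling, $p_t^-\le Cn^{2/3}(1-t)^{-1/2}$. Moreover, $\mathbb E\,p_t^+(D+\sqrt tH)$ is the density at $x$ of $\lambda_1(D+H)$, so it is at most $Cn^{2/3}$. Hence (3) is at most $Cn^{-2}n^{4/3}$ in absolute value.

b) We compare with sums of eigenvalues, as in Newman's inequality [New]. The function $F:=\lambda_1+\dots+\lambda_k$ is convex, and $G:=\lambda_{n-l+1}+\dots+\lambda_n$ is concave. Almost everywhere,
$$-\nabla F\preceq\nabla f\preceq\nabla F,\qquad-\nabla G\preceq\nabla g\preceq\nabla G,$$
and smoothing preserves these inequalities. Since the trace of a product of two positive semidefinite matrices is nonnegative,
$$|\operatorname{Tr}(\nabla f_t\nabla g_t)|\le\operatorname{Tr}(\nabla F_t\nabla G_t)\le\frac1n\operatorname{Tr}\nabla F_t\operatorname{Tr}\nabla G_t=\frac{kl}n .$$
The second step is again Chebyshev's inequality. Inserting this in (3) proves b). ∎

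### D. Application: the condition number

**Corollary 3.** *Let $\lambda_1'$ and $\lambda_n'$ be independent, with the laws of $\lambda_1$ and $\lambda_n$. The Kolmogorov distance between $\lambda_1/\lambda_n$ and $\lambda_1'/\lambda_n'$ tends to zero for band matrices. For $D+H$, it is at most $Cn^{-1/3}$.*

*Proof.* Write $\Delta=\Delta(\lambda_1,\lambda_n)$. Cut the plane into $k^2$ cells along the $k$-quantiles of the two marginals. On any rectangle, the joint law and the product law differ by at most $4\Delta$.

The boundary of $\{(x,y):x/y\le t\}$ lies in two lines, which meet $O(k)$ cells. The other cells form at most $3k$ rectangles, each lying inside or outside this set. The distance is therefore $O(k^{-1}+k\Delta)$. Optimizing in $k$ gives $O(\sqrt\Delta)$. ∎

### E. Application: spin glasses

The even $p$-spin model on $\{\pm1\}^n$ has covariance $n(\langle\sigma,\sigma'\rangle/n)^p$. The ratio of $v$ to the variance of the field is $O(n^{-p/2})$, so Corollary 2 gives $\Delta(M,m)\le C_pn^{1-p/2}$. The lowest and highest energies are thus asymptotically independent for every even $p\ge4$.

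The Sherrington–Kirkpatrick model is the borderline case. With $H$ from the GOE, set
$$\Phi_T(H):=T\log\sum_{\sigma\in\{\pm1\}^n}e^{\langle\sigma,H\sigma\rangle/(2T)},\qquad\Phi_0(H):=\max_\sigma\tfrac12\langle\sigma,H\sigma\rangle .$$

**Corollary 4.** *For $T\ge0$, let $V_n:=\operatorname{Var}\Phi_T(H)$, so that $V_n\ge1/2$. Then*
$$\frac c{V_n\log^2(2+V_n)}\le\Delta(\Phi_T(H),\Phi_T(-H))\le\frac{C_T}{V_n}.$$

*Proof.* The case $T=0$ is Corollary 2. For $T>0$, Gibbs' principle writes $\Phi_T(H)$ as the supremum, over probability measures $\mu$, of $\frac12\sum_\sigma\mu(\sigma)\langle\sigma,H\sigma\rangle$ plus $T$ times the entropy of $\mu$. Corollary 1 applies to $\Phi_T(H)$ and $-\Phi_T(-H)$, with the group of signed permutations and $v=1/2$. This gives the lower bound.

For the upper bound, let $\zeta$ and $(\zeta_\sigma)$ be independent standard Gumbel variables. Then $\Phi_T+T\zeta$ has the law of $\max_\sigma(\frac12\langle\sigma,H\sigma\rangle+T\zeta_\sigma)$. This law is log-concave by the argument of Corollary 2, so its density is at most $V_n^{-1/2}$. Hence $\mathbb P(|\Phi_T-x|\le1)\le C_TV_n^{-1/2}$, and (1) concludes the proof. ∎

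The diagonal of $H$ only adds an independent Gaussian of variance $1/2$ to the usual free energy, so known fluctuation results apply.

- For $T>1$, the centered free energy is tight [ALR]. By Corollary 1, independence fails.
- For $T=1$, $V_n=\frac16\log n+O(1)$ [DH].
- For $0<T<1$, $V_n/n^{1/3}$ has a finite positive limit [OAI].

The last two references are recent preprints and are used only here. Granting them, *for $T>0$ the free energies of $H$ and $-H$ are asymptotically independent exactly when $T\le1$.* For $T<1$, the rate is $n^{-1/3}$ up to a factor $\log^2n$.

## III. Proof of Theorems 1 and 2

### A. Useful results

*1) The covariance identity.* Let $P_\tau f(y):=\mathbb Ef(y+\sqrt\tau Z)$, and let $f^{(k)}$ be the component of $f$ in the $k$-th Hermite chaos. For $f,g$ of polynomial growth and $\rho\in[0,1]$,
$$\operatorname{Cov}(f(Z),g(Z^\rho))=\sum_{k\ge1}\rho^k\langle f^{(k)},g^{(k)}\rangle=\int_0^\rho\mathbb E\langle\nabla P_{1-t}f,\nabla P_{1-t}g\rangle(\sqrt tZ)\,dt.\tag{4}$$
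The first equality is Mehler's formula, which also holds for $\rho\in[-1,0]$. The second is Itô's isometry.

**Lemma 1.** *If $A$ and $B$ are opposed, then for all $\tau>0$ and $y,z\in\mathbb R^N$,*
$$0\le-\langle\nabla P_\tau\mathbf 1_A(y),\nabla P_\tau\mathbf 1_B(z)\rangle\le\frac1{2\pi\tau}.$$

*Proof.* If $\langle u_s,w\rangle\le0$ for all $s$, then $A+w\subset A$, and so $\langle\nabla P_\tau\mathbf 1_A,w\rangle\ge0$. By the bipolar theorem, $-\nabla P_\tau\mathbf 1_A$ lies in the closed convex cone generated by the $u_s$. Likewise, $\nabla P_\tau\mathbf 1_B$ lies in the cone generated by the $v_t$. This gives the sign. The upper bound follows from $|\nabla P_\tau f|\le(2\pi\tau)^{-1/2}$, which holds for $0\le f\le1$. ∎

*2) A correlation inequality.*

**Proposition 3** ([Roy], [NT]). *Let $f,g\ge0$ be log-concave and $\gamma$-integrable, with $\mathbb E[Zf(Z)]=\mathbb E[Zg(Z)]=0$. Then $\mathbb E[fg]\ge\mathbb Ef\,\mathbb Eg$.*

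Appendix C recalls how this follows from Royen's theorem.

From now on, $a:=\gamma(A)$ and $b:=\gamma(B)$ are positive, since Theorem 2 is otherwise trivial. Set
$$F(y):=\gamma(A-y),\qquad G(z):=\gamma(B-z),\qquad\vartheta(y,z):=-\langle\nabla F(y),\nabla G(z)\rangle .$$
The functions $F$ and $G$ are smooth, positive and log-concave. We have $\vartheta(y,z)=\theta(A-y,B-z)\ge0$ and
$$\nabla\log F(y)=\mathbb E[Z\mid Z+y\in A].$$
Writing $\mu$ for this vector, Jensen's inequality gives $e^{|\mu|^2}\le\mathbb E[e^{\langle\mu,Z\rangle}\mid Z+y\in A]\le e^{|\mu|^2/2}/F(y)$. Thus
$$|\nabla\log F|^2\le2\log(1/F),\qquad|\nabla\log G|^2\le2\log(1/G).\tag{5}$$

**Lemma 2.** *If $z=\nabla\log F(y)$ and $y=\nabla\log G(z)$, then $\gamma(A\cap B)\ge F(y)G(z)$.*

*Proof.* Consider the log-concave functions
$$f(w):=\mathbf 1_A(w+y+z)e^{-\langle z,w\rangle},\qquad g(w):=\mathbf 1_B(w+y+z)e^{-\langle y,w\rangle}.$$
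Completing squares gives
$$\mathbb Ef=e^{|z|^2/2}F(y),\qquad\mathbb Eg=e^{|y|^2/2}G(z),\qquad\mathbb E[fg]=e^{|y+z|^2/2}\gamma(A\cap B).$$
The normalized measure $f\,d\gamma$ is the law of $Z-z$ given $Z+y\in A$. Its mean is $\nabla\log F(y)-z=0$, and the same holds for $g$. Proposition 3 yields
$$\gamma(A\cap B)\ge e^{-\langle y,z\rangle}F(y)G(z).$$
Finally, $\langle y,z\rangle=-\vartheta(y,z)/(F(y)G(z))\le0$. ∎

### B. End of proof

Write $\delta=\delta(A,B)$ and $\theta=\theta(A,B)$.

*1) The lower bound.* Let $q(\rho):=\operatorname{Cov}(\mathbf 1_A(Z),\mathbf 1_B(Z^\rho))$. By (4) and Lemma 1,
$$q'(0)=-\theta\in\Big[-\frac1{2\pi},0\Big],\qquad-\delta=q(1)\le q(\rho)\le0\quad(0\le\rho\le1).\tag{6}$$
The absolute values of the Taylor coefficients of $q$ sum to at most $1/4$. Its Taylor polynomial of degree $k$ is therefore bounded by $\delta+2^{-k}$ on $[0,1/2]$. Markov's inequality for polynomials gives
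$$\theta\le4k^2(\delta+2^{-k}).$$
If $\theta>0$, take $k=\lceil C\log(e/\theta)\rceil$, with $C$ so large that $4k^22^{-k}\le\theta/2$. This proves $\delta\ge c\,h(\theta)$.

*2) A fixed point argument.* Let $E$ be as in Theorem 2 b). The choice $E=\mathbb R^N$ is always allowed. By invariance, $\nabla F$ and $\nabla G$ map $E$ into $E$. Set
$$R:=\sqrt{2\log(2/b)},\qquad R':=\sqrt{2\log(2/a)},$$
$$\Theta:=\sup\{\vartheta(y,z):y,z\in E,\ |y|\le R,\ |z|\le R'\}.$$
We claim that
$$\delta\le4\Theta,\tag{7}$$
which implies Theorem 2 b). Since $\delta\le ab$, we may assume $4\Theta<ab$. Define
$$\mathcal Y:=\{y\in E:|y|\le R,\ F(y)\ge a-2\Theta/b\},$$
$$\mathcal Z:=\{z\in E:|z|\le R',\ G(z)\ge b-2\Theta/a\}.$$
These sets are compact, contain $0$, and are convex by log-concavity. Also $F\ge a/2$ on $\mathcal Y$, and $G\ge b/2$ on $\mathcal Z$.

Take $z\in\mathcal Z$ and put $y':=\nabla\log G(z)$. By (5), $|y'|\le R$. Moreover,
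$$a-F(y')=-\int_0^1\langle\nabla F(ty'),y'\rangle\,dt=\int_0^1\frac{\vartheta(ty',z)}{G(z)}\,dt\le\frac{2\Theta}b .$$
Hence $y'\in\mathcal Y$. In the same way, $\nabla\log F$ maps $\mathcal Y$ into $\mathcal Z$.

By Brouwer's theorem, the map $(y,z)\mapsto(\nabla\log G(z),\nabla\log F(y))$ has a fixed point in $\mathcal Y\times\mathcal Z$. Lemma 2 then gives
$$\gamma(A\cap B)\ge\Big(a-\frac{2\Theta}b\Big)\Big(b-\frac{2\Theta}a\Big)\ge ab-4\Theta,$$
which is (7).

*3) Removing the translations.* On $\mathbb R^{2N}$ we have $\vartheta=P_{2/3}\psi$, where
$$\psi(y,z):=-\langle\nabla P_{1/3}\mathbf 1_A(y),\nabla P_{1/3}\mathbf 1_B(z)\rangle .$$
By Lemma 1, $0\le\psi\le1/2$. For $p>1$ and $w\in\mathbb R^{2N}$, a Gaussian change of measure and Hölder's inequality give
$$\vartheta(w)\le\big(P_{2/3}\psi^p(0)\big)^{1/p}e^{3|w|^2/(4(p-1))}\le2^{1/p-1}\theta^{1/p}e^{3|w|^2/(4(p-1))}.$$
The supremum defining $\Theta$ involves only points with $|w|^2\le2\log(4/(ab))$. Therefore (7) yields
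$$\delta\le2^{1+1/p}\,\theta^{1/p}\Big(\frac4{ab}\Big)^{3/(2(p-1))}.\tag{8}$$
With $p=2$ and $ab\ge\delta$, we obtain $\delta^5\le512\,\theta$. This completes the proof of Theorem 2. ∎

**Remark.** When $\gamma(A)$ and $\gamma(B)$ stay bounded away from zero, (8) and the lower bound give $\delta=\theta^{1+o(1)}$ as $\theta\to0$.

*4) Proof of Theorem 1.* Let $A_x:=\{M\le x\}$, so that $\{m\ge-x\}=-A_x$. Set $\mu_x:=\int_{A_x}w\,d\gamma$ and $\omega:=\sup_x|\mu_x|^2$. The sets $A_x$ and $-A_{x'}$ are opposed, with $\theta(A_x,-A_{x'})=\langle\mu_x,\mu_{x'}\rangle$. Hence
$$c\,h(\omega)\le\Delta(M,m)\le4\omega^{1/5}.\tag{9}$$

1 ⇒ 3. Choose arbitrary thresholds $x,x'$, depending on the field. The function
$$\rho\mapsto\operatorname{Cov}(\mathbf 1_{A_x}(Z),\mathbf 1_{A_{x'}}(Z^\rho))$$
extends to a holomorphic function bounded by $1/4$ on the unit disc. Applying (6) to $A_x$ and $-A_{x'}$ shows that its modulus is at most $\Delta(M,m)$ on $[-1,0]$. By Vitali's theorem, it tends to zero throughout the disc.

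3 ⇒ 2. By Mehler's formula, $\sum_{k\ge1}2^{-k}\|\mathbf 1_{A_x}^{(k)}\|^2\le\Delta(M,M^{1/2})$. Let $\xi=\langle e,Z\rangle$ with $|e|=1$. The functions $\mathbf 1_{\xi\ge y}$, $y\in[-\infty,\infty]$, form a compact subset of $L^2$. Their components of degree greater than $K$ thus have norm at most some $\varepsilon_K\to0$, independent of $e$ and $N$. Consequently
$$\Delta(M,\xi)\le\big(2^K\Delta(M,M^{1/2})\big)^{1/2}+\varepsilon_K .$$
Pass to the limit along the sequence, and then let $K\to\infty$.

2 ⇒ 1. If $\mu_x\neq0$, take $\xi=\langle\mu_x,Z\rangle/|\mu_x|$. Then
$$|\mu_x|=\int_{\mathbb R}\operatorname{Cov}(\mathbf 1_{A_x},\mathbf 1_{\xi\ge y})\,dy\le\int_{\mathbb R}\min\{\Delta(M,\xi),\mathbb P(\xi>|y|)\}\,dy .$$
Thus $\omega\to0$, and (9) concludes the proof. ∎

## Appendix

### A. Proof of Proposition 1

Write $H$ for $H_S$, $M$ for $\lambda_1(H)$, and $Q_n:=\sup_x\mathbb P(|M-x|\le\sqrt v)$. Let $\varphi$ be a top unit eigenvector. Constants may depend on $c_0$. By passing to subsequences, it suffices to treat $W\le n^{1/3}$ and $W>n^{1/3}$ separately.

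*1) Narrow bands, $W\le n^{1/3}$.* We use IMS localization. Let $\ell=\lfloor n^{3/4}\rfloor$. Take a tent function $\chi$, supported on an arc of $\ell$ sites, with
$$\sum_j\chi(j)^2=1,\qquad\sum_j(\chi(j+k)-\chi(j))^2\le Ck^2/\ell^2 .$$
Its cyclic translates $\chi_a$ satisfy $\sum_a|\chi_a\varphi|^2=1$. By Schur's test,
$$\sum_a\langle\chi_a\varphi,H\chi_a\varphi\rangle\ge M-C\frac{W^2}{\ell^2}\max_i\sum_j|H_{ij}| .$$
With probability $1-o(1)$, the last term is at most $\varepsilon_n:=CW^{5/2}\ell^{-2}\sqrt{\log n}$.

Partition the cycle into arcs of lengths between $4\ell$ and $8\ell$, and rotate this partition by $2\ell$ to obtain a second one. Every arc of $\ell$ sites lies in a block of one of the two partitions. Let $M_i$ be the largest eigenvalue among the diagonal blocks of $H$ for partition $i$. With probability $1-o(1)$,
$$M-\varepsilon_n\le\max(M_1,M_2)\le M .$$

Fix $i$, and condition on everything except the block averages of the diagonal entries. Then $M_i$ is a maximum of at most $n$ independent Gaussians, with variances at least $c/(\ell W)$. Nazarov's inequality gives
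$$Q_n\le C\sqrt{\ell W\log n}\,(\sqrt v+\varepsilon_n)+o(1)\le C\sqrt{\frac{\ell\log n}n}+\frac{CW^3\log n}{\ell^{3/2}}+o(1)\longrightarrow0 .$$

*2) Wide bands, $W>n^{1/3}$: moment estimates.* Each term in the Wick expansion of a trace pairs the steps of a closed walk. It gives a connected graph, with a factor $s_{ij}$ on every edge and freely summed vertex labels. If this graph has $r$ independent cycles, summing along a spanning tree bounds the term by $n(c_0W)^{-r}$.

Comparing term by term, as in [BvH], we get $\mathbb E\operatorname{Tr}H^{2k}\le n\,\mathbb E\|G\|^{2k}$, where $G$ is a GOE or GUE matrix of size $\lfloor c_0W\rfloor$. Take $k=\lfloor\sqrt W\rfloor$ and use the semicircle law for band matrices [MPK]. It follows that $\|H\|\to2$ and $M\to2$ in probability.

Let $U_k(2\cos t)=\sin((k+1)t)/\sin t$ be the Chebyshev polynomials. For fixed $a,b$,
$$\mathbb E\sum_{i,j}s_{ij}U_a(H)_{ij}U_b(H)_{ji}=\mathbf 1_{a=b}\operatorname{Tr}S^{a+1}+O_{a,b}(n/W^2).\tag{10}$$
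To see this, expand $\mathbb E\sum s_{ij}(H^a)_{ij}(H^b)_{ji}$. The factor $s_{ij}$ adds one edge to the graph. A term is therefore $O(n/W^2)$ unless the original graph is a tree. Trees correspond to noncrossing pairings with paired steps in opposite directions.

Suppose that exactly $k$ pairs join the first $a$ steps to the last $b$ steps. Then $i$ and $j$ are at distance $k$ in the tree, and the term equals $\operatorname{Tr}S^{k+1}$. There are $t_{a,k}t_{b,k}$ such pairings, where $t_{a,k}$ counts nonnegative simple walks from $0$ to $k$ in $a$ steps. Since $x^a=\sum_kt_{a,k}U_k(x)$, we obtain (10).

Let $\hat s(q)\in[0,1]$, for $q\in\frac{2\pi}n\mathbb Z\cap(-\pi,\pi]$, be the eigenvalues of $S$. The bounds on the profile give $1-\hat s(q)\ge c\min(1,W^2q^2)$ and $\sum_q\hat s(q)\le Cn/W$. Separating $|q|\le1/W$ from the other frequencies, we find for $k\ge1$
$$\operatorname{Tr}S^k\le C\Big(1+\frac n{W\sqrt k}\Big).\tag{11}$$

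*3) Wide bands: a test statistic.* Fix an integer $K\ge1$, and set
$$f:=\frac{U_K^2}{(K+1)^2}=\frac1{(K+1)^2}\sum_{j=0}^KU_{2j}.$$
This polynomial is nonnegative on $\mathbb R$, at most $1$ on $[-2,2]$, and at least $1$ on $[2,\infty)$. By Markov's inequality for polynomials, $f\ge1/2$ on $[2-1/(4K^2),\infty)$.

Let $Y$ be the trace of a primitive of $f$ evaluated at $H$. It is a polynomial of degree $2K+1$ in the underlying standard Gaussian vector. Let $\mathcal L$ be the Ornstein–Uhlenbeck generator. The chaos expansion, followed by (2), (10) and (11), gives
$$\mathbb E(\mathcal LY)^2\le(2K+1)\,\mathbb E|\nabla Y|^2\le C\Big(K^{-2}+\frac nWK^{-5/2}\Big)+O_K(n/W^2).\tag{12}$$

Set $\varphi_q(j):=e^{-iqj}\varphi(j)$. By (2), almost surely
$$\langle\nabla M,\nabla Y\rangle=\frac2\beta\langle\varphi,(S\circ f(H))\varphi\rangle=\frac2{\beta n}\sum_q\hat s(q)\langle\varphi_q,f(H)\varphi_q\rangle,$$
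and every term is nonnegative. The event $\Omega:=\{\|H\|\le3,\ M\ge2-1/(8K^2)\}$ has probability $1-o(1)$. We claim that on $\Omega$,
$$\langle\nabla M,\nabla Y\rangle\ge\frac c{\min(n,KW)}.\tag{13}$$

There are at least $\max(1,cn/(KW))$ frequencies with $|q|\le1/(10KW)$, and each has $\hat s(q)\ge1/2$. For $q=0$, we have $\langle\varphi,f(H)\varphi\rangle=f(M)\ge1/2$. If there is such a frequency $q\ne0$, then $n\ge2\pi W$. In that case, consider the real trigonometric polynomial
$$\mathcal E(t):=\sum_{j,k}\overline{\varphi(j)}H_{jk}\varphi(k)e^{it\,d(j,k)},$$
which has degree less than $W$.

At every point $q\in\frac{2\pi}n\mathbb Z$, $\mathcal E(q)=\langle\varphi_q,H\varphi_q\rangle$ has modulus at most $3$. Bernstein's inequality gives $\|\mathcal E\|_\infty\le3+(\pi W/n)\|\mathcal E\|_\infty$. Hence $\|\mathcal E\|_\infty\le6$ and $\|\mathcal E''\|_\infty\le6W^2$. For $|q|\le1/(10KW)$, it follows that
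$$\tfrac12(\mathcal E(q)+\mathcal E(-q))\ge M-\frac3{100K^2}.$$
The average of the spectral measures of $\varphi_q$ and $\varphi_{-q}$ is supported in $(-\infty,M]$. It therefore gives mass at least $1/2$ to $[M-6/(100K^2),M]$, where $f\ge1/2$. Summing over these frequencies proves (13).

Finally, let $g$ increase linearly from $0$ to $1$ on $[x-\sqrt v,x+\sqrt v]$ and be constant on either side. Gaussian integration by parts gives
$$\mathbb E[g'(M)\langle\nabla M,\nabla Y\rangle]=-\mathbb E[g(M)\mathcal LY]\le\|\mathcal LY\|_2 .$$
Together with (12), (13) and $v\asymp1/(nW)$, this yields
$$Q_n^2\le Cv\min(n,KW)^2\,\mathbb E(\mathcal LY)^2+o(1)\le C(K^{-1}+K^{-1/2})+o(1).$$
Let $n\to\infty$ and then $K\to\infty$. ∎

### B. Proof of Proposition 2

The function $L(x):=\log\mathbb P(\lambda_1(D+H)\le x)$ is smooth, increasing and concave. Set $r:=L'$. The main step is the differential inequality
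$$-r'(x)\le C\big(n^{4/3}+n\sqrt{r(x)}\big).\tag{14}$$
Differentiating the Gaussian density twice gives $-L''\le\beta n^2/2$. We may therefore fix $x$ with $r=r(x)\le n^2$, and put
$$z:=\max(n^{-2/3},\sqrt r/n)\le1 .$$
Let $\mathbb E_x$ denote expectation conditioned on $Y:=x-D-H\succ0$. Let $y_i$ be the eigenvalues of $Y$ in random order, and define
$$w_i:=(y_i+z)^{-1},\qquad\tau_k:=\sum_iw_i^k .$$

*1) A change of variables.* We use a pair of opposite deformations, as in Pfister's argument [Pfi]. For $|t|<z$, the map $Y\mapsto Y+tY(Y+z)^{-1}$ is a diffeomorphism of the positive cone, with Jacobian
$$J_t=\prod_i(1+tzw_i^2)\prod_{i<j}(1+tzw_iw_j)^\beta .$$
Applying it to the integral defining $e^{L(x+t)}$ gives
$$e^{L(x+t)-L(x)}=\mathbb E_x\Big[J_t\exp\Big\{-\frac{\beta n}4\big(2tz\operatorname{Tr}H(Y+z)^{-1}+t^2z^2\tau_2\big)\Big\}\Big].$$
Use Jensen's inequality for $t$ and for $-t$, add the results, and let $t\to0$. Since $\beta\le2$,
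$$-L''(x)\le z^2\,\mathbb E_x[\tau_2^2+n\tau_2].\tag{15}$$

*2) Integration by parts.* The conditional density of $(y_i)$ on $(0,\infty)^n$ is
$$p(y)\propto\prod_{i<j}|y_i-y_j|^\beta\,e^{-\frac{\beta n}4\sum y_i^2}\,\Psi(y),\qquad\Psi(y):=\int e^{\frac{\beta n}2\operatorname{Tr}((x-D)O\operatorname{diag}(y)O^*)}\,dO,$$
where $dO$ is the Haar measure. The function $\log\Psi$ is symmetric and convex, so the numbers $\psi_i:=\partial_i\log\Psi$ are ordered like the $y_i$. If $e_i$ is the eigenvector associated with $y_i$, then
$$\psi_i-\frac{\beta n}2y_i=\frac{\beta n}2\,\mathbb E_x[\langle e_i,He_i\rangle\mid y].\tag{16}$$

Raising $x$ amounts to moving the walls $\{y_i=0\}$, so $r=\sum_i\int_{y_i=0}p$. Let $(v_i)$ be a smooth bounded vector field with bounded derivatives, such that $v_i\le v_*$ on $\{y_i=0\}$. The divergence theorem gives
$$-v_*r\le\mathbb E_x\Big[\operatorname{div}v+\beta\sum_{i<j}\frac{v_i-v_j}{y_i-y_j}+\sum_iv_i\Big(\psi_i-\frac{\beta n}2y_i\Big)\Big].\tag{17}$$

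*3) Bound on $\tau_1$.* Take $v_i=w_i$ and $v_*=1/z$. The first two terms in (17) sum to at most $-\frac\beta2\tau_1^2$. Let $\Lambda:=\max(\lambda_1(H),0)$. By (16),
$$\mathbb E_x\tau_1^2\le2r/z+n\,\mathbb E_x[\Lambda\tau_1].$$
For the order of matrices, $\Lambda^2$ is increasing in $H$ and the conditioning event is decreasing. Thus (3) gives $\mathbb E_x\Lambda^2\le\mathbb E\Lambda^2\le C$. Since $r/z\le n^2$, we conclude that $\mathbb E_x\tau_1\le Cn$.

*4) Bound on $\tau_2$.* Take $v_i=w_i^2(w_i-\alpha)$, where $\alpha:=\tau_3/\tau_2\le1/z$, and $v_*=z^{-3}$. Then $\sum_iv_i=0$, and $v_i$ is positive exactly when $y_i$ lies below a threshold. As the $\psi_i$ are ordered like the $y_i$,
$$\sum_iv_i\psi_i\le0 .$$
This removes all dependence on $D$.

Set $j:=3\tau_4-2\alpha\tau_3$, which is nonnegative by the Cauchy–Schwarz inequality. Direct computation gives
$$\operatorname{div}v=-j+\frac{3\tau_6-2\alpha\tau_5}{\tau_2}\le-j+\frac3{z^4},$$
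$$2\sum_{i<k}\frac{v_i-v_k}{y_i-y_k}=-(2\tau_1\tau_3+\tau_2^2)+2\alpha\tau_1\tau_2+j=-\tau_2^2+j,$$
$$-\sum_iy_iv_i=-\sum_i(y_i+z)v_i=-\tau_2+\alpha\tau_1\le\frac{\tau_1}z .$$
Insert these in (17), and use $\beta\in\{1,2\}$ and the definition of $z$:
$$\mathbb E_x\tau_2^2\le\frac{2r}{z^3}+\frac6{z^4}+\frac nz\,\mathbb E_x\tau_1\le\frac{Cn^2}z .$$
By (15), $-L''\le Cn^2z$, which proves (14).

*5) Conclusion.* The density at $x$ is $r_0e^{L(x)}$, where $r_0:=r(x)$. If $r_0\le n^{2/3}$, there is nothing to prove. Otherwise, (14) and the monotonicity of $r$ give $-r'\le Cn\sqrt{r_0}$ on $[x,\infty)$. Hence $r\ge r_0/2$ on an interval of length $c\sqrt{r_0}/n$, and
$$-L(x)=\int_x^\infty r\ge\frac{c\,r_0^{3/2}}n .$$
The density is thus at most $r_0\exp(-cr_0^{3/2}/n)\le Cn^{2/3}$. ∎

### C. Proof of Proposition 3

This reduction by self-convolution is known (see for instance [Mul]), and we include it for completeness. Royen's theorem states that $\gamma(A\cap B)\ge\gamma(A)\gamma(B)$ for symmetric convex sets. Integrating over level sets gives Proposition 3 for even functions.

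In general, normalize so that $\mathbb Ef=\mathbb Eg=1$, and define
$$\mathcal Tf(u):=\mathbb E\Big[f\Big(\frac{u+Z}{\sqrt2}\Big)f\Big(\frac{u-Z}{\sqrt2}\Big)\Big].$$
The integrand is even and log-concave in $Z$, and $\mathcal Tf$ is log-concave by Prékopa's theorem. Rotation invariance and the even case give $(\mathbb E[fg])^2\ge\mathbb E[\mathcal Tf\,\mathcal Tg]$. By iteration,
$$(\mathbb E[fg])^{2^k}\ge\mathbb E[\mathcal T^kf\,\mathcal T^kg]\ge\int p_kq_k .$$
Here $p_k$ and $q_k$ are the Lebesgue densities of $\mathcal T^kf\,d\gamma$ and $\mathcal T^kg\,d\gamma$. They are the densities of normalized sums of $2^k$ independent vectors with laws $f\,d\gamma$ and $g\,d\gamma$ respectively.

These two laws are centered, with bounded densities and finite moments. The integral $\int p_kq_k$ is the density at $0$ of the difference of the two sums. By the local central limit theorem, it has a positive limit. Therefore $\mathbb E[fg]\ge1$. ∎
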